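\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pf}{{\em Proof}. }
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Cliff}{\operatorname{Cliff}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rk}{\operatorname{rk}}

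\begin{document}
\title[Coherent systems of small slope: the optimal range]{Moduli spaces of coherent systems of small slope: the optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bradlow, Garc\'{\i}a-Prada, Mercat, Mu\~noz and Newstead proved that the moduli spaces of $\alpha$-stable coherent systems of type $(n,d,k)$ on a curve are irreducible or empty when $0<d\le2n$. For every curve $C$ of genus $g\ge6$, we find the largest number $\sigma_C$ such that all the non-empty moduli spaces with $0<d<\sigma_Cn$ are smooth and irreducible of the expected dimension. It equals $g-1-\sqrt{(g-1)(g-5)}$ unless $C$ is hyperelliptic, trigonal or a plane quintic. In this range we also determine the values of $\alpha$ for which the moduli space is non-empty.
\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

Fix a smooth projective complex curve $C$ of genus $g$. A vector bundle $E$ of rank $n$ and degree $d$ on $C$, together with a $k$-dimensional subspace $V\subset H^0(E)$, is called a {\em coherent system} of {\em type} $(n,d,k)$. Each real number $\alpha>0$ defines a stability condition, and the $\alpha$-stable systems have a moduli space $G(\alpha;n,d,k)$ \cite{KN,LeP}, whose expected dimension is
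$$\beta(n,d,k)=n^2(g-1)+1-k(k-d+n(g-1)).$$
For small $\alpha$, an open subset of this space maps onto the Brill-Noether locus $B(n,d,k)$ of stable bundles with $h^0(E)\ge k$.

Building on \cite{BGN,M1}, Bradlow, Garc\'{\i}a-Prada, Mercat, Mu\~noz and Newstead described these spaces for $0<d\le2n$ \cite[Theorems 4.4, 5.4 and 5.5]{BGMMN2}. They proved irreducibility for all $\alpha$. Apart from a short list of exceptions, they also proved that the dimension is the expected one, that the space for large $\alpha$ is smooth, and that non-emptiness is governed by the inequality $k\le n+\frac1g(d-n)$. An example at the end of their paper shows that, for $d>2n$ and $k>n$, non-emptiness can depend on $\alpha$.

For slopes just above $2$ and arbitrary $n$ and $k$, the literature consists mainly of upper bounds for $k$ \cite{Re,M2,LN1,FL} and of detailed studies in low genus (see \cite{LN2} and its references). For $k\le n$, non-emptiness is settled in \cite{BGMMN1}, as is irreducibility for large $\alpha$. More recently the derived category of coherent systems has been studied in \cite{AK,FN}, and wall-crossing in it has been applied in \cite{FNO} to systems of rank $1$ or of slope greater than $2g-2$.

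The purpose of this paper is to find out how far the picture of \cite{BGMMN2} extends. Suppose $g\ge6$, let
$$\lambda_\pm=\tfrac12\left(g-1\pm\sqrt{(g-1)(g-5)}\right)$$
be the roots of $t^2-(g-1)t+g-1$, and put
$$
(\sigma_C,\lambda_C)=\begin{cases}
\left(2,\ \frac g{g-1}\right)&\text{if $C$ is hyperelliptic,}\\
\left(2+\frac1{g-3},\ 1+\frac{g-1}{(g-2)^2}\right)&\text{if $C$ is trigonal,}\\
\left(\frac52,\ \frac{21}{16}\right)&\text{if $C$ is a plane quintic,}\\
(2\lambda_-,\ \lambda_-)&\text{otherwise, i.e.\ if $\Cliff(C)\ge2$.}
\end{cases}
$$
We shall work in the range
\begin{equation}\label{eq:range}
d+\alpha k<(\sigma_C+\alpha\lambda_C)n.
\end{equation}
Define integers $n_i$, $k_i$ and types $x_i$ ($i\in\ZZ$) by
\begin{equation}\label{eq:xi}
\begin{gathered}
n_{-1}=0,\quad n_0=1,\quad n_{i+1}=(g-3)n_i-n_{i-1}+2,\\
k_i=n_i+n_{i-1},\qquad x_i=(n_i,\,2k_i-2,\,k_i).
\end{gathered}
\end{equation}
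Thus $x_0=(1,0,1)$, and $x_1=(g-1,2g-2,g)$ is the type of the dual span of the canonical bundle. Finally write $\mu_\alpha(n,d,k)=(d+\alpha k)/n$.

The main results are the following.

\medskip
\noindent{\bf Theorem \ref{thm:irred}.} {\em Suppose that $d>0$, $\alpha>0$ and $G(\alpha;n,d,k)\ne\emptyset$. If $d<\sigma_Cn$, then \eqref{eq:range} holds. Whenever \eqref{eq:range} holds, $G(\alpha;n,d,k)$ is smooth and irreducible of dimension $\beta(n,d,k)$.}

\medskip
\noindent{\bf Theorem \ref{thm:non}.} {\em Suppose that $d>0$, $\alpha>0$, $\alpha(n-k)<d$ and \eqref{eq:range} holds. Let $i$ be the least positive integer with $\mu_\alpha(n,d,k)\le\mu_\alpha(x_i)$. Then $G(\alpha;n,d,k)\ne\emptyset$ if and only if either $(n,d,k)=x_i$ or both of the following hold:
\begin{itemize}
\item $(n_i+n_{i-1})k\le n_{i-1}d+(n_i-n_{i-2})n$;
\item $\beta(n,d,k)\ne1$ or $\gcd(n,d,k)=1$.
\end{itemize}
The same statement is true for $\alpha=0$, with $B(n,d,k)$ in place of $G(\alpha;n,d,k)$.}

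\medskip
\noindent{\bf Theorem \ref{thm:sharp}.} {\em Let $\varepsilon>0$.
\begin{itemize}
\item[(a)] On every curve $C$, some $G(\alpha;n,d,k)$ with $\sigma_C\le\frac dn<\sigma_C+\varepsilon$ has a point at which it is not smooth of dimension $\beta(n,d,k)$.
\item[(b)] If $C$ is a general tetragonal curve, or a very general curve of sufficiently large even genus, then some $G(\alpha;n,d,k)$ with $\sigma_C<\frac dn<\sigma_C+\varepsilon$ is reducible.
\end{itemize}}

\medskip
The description of the generic element in \cite[Theorem 4.4]{BGMMN2} also holds throughout \eqref{eq:range} (Corollary \ref{cor:generic}). Smoothness for all $\alpha$ strengthens \cite{BGMMN2} even when $d\le2n$. If $n\le k<\lambda_Cn$, the theorems apply for large $\alpha$ with no restriction on $d$.

As an illustration, on a general curve of genus $6$ we have $\sigma_C=5-\sqrt5\approx2.76$, and the first three inequalities of Theorem \ref{thm:non} are $6k\le d+5n$, $21k\le5d+15n$ and $61k\le16d+40n$. For large $g$ and $\Cliff(C)\ge2$, the difference $\sigma_C-2$ is about $2/g$. Theorem \ref{thm:sharp}(a) shows that no more can be gained on any curve, and (b) shows that, in each genus, the constant $2\lambda_-$ cannot be improved even for irreducibility alone. We have not decided whether reducible moduli spaces occur just above $\sigma_C$ on {\em every} curve.

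The method is to alternate Serre duality with the dual span construction, both of which are used in \cite{M1,BGMMN2}. Their composite acts on types as the Serre functor studied in \cite{AK}. Starting from $\cO$, it produces, up to duality and twisting, the iterated kernel bundles that appear in work on Koszul canonical rings \cite{PP}. We show that their slopes cut the range \eqref{eq:range} into zones, in each of which $\Ext^2$ vanishes. Irreducibility then follows from Mukai's Chern class argument (see \cite[Theorem 4.1]{KLS}), applied to a framed moduli space like those of \cite{ER}. The treatment of non-emptiness is modelled on that of Dr\'ezet and Le Potier for the projective plane \cite{DLP}.

Section \ref{section:basic} fixes notation and collects some elementary lemmas. Section \ref{section:bounds} contains the bounds on the number of sections. Irreducibility is proved in section \ref{section:irred} and non-emptiness in section \ref{section:ne}. The examples proving Theorem \ref{thm:sharp} are in section \ref{section:ex}.

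Throughout, $g\ge6$ and $K$ is the canonical bundle of $C$. In the theorems and their corollaries $k\ge1$, but systems with $k=0$ are allowed in the proofs.

\section{Notation and basic facts}\label{section:basic}

For a triple $v=(n,d,k)$, which in numerical statements may be real, put
$$h(v)=k-d+n(g-1),\qquad\delta(v)=d-2k.$$
When $n>0$, put $\mu(v)=d/n$, $\lambda(v)=k/n$, and
$$\mu_\alpha=\mu+\alpha\lambda\quad(0\le\alpha<\infty),\qquad\mu_\infty=\lambda.$$
We write $v\succeq w$ if $\mu(v)\le\mu(w)$ and $\lambda(v)\ge\lambda(w)$, and $v\succ w$ if in addition $v$ and $w$ are not proportional. The same notation is used for a coherent system of type $v$. A bundle $E$ stands for $(E,H^0(E))$, so that $\lambda(E)=h^0(E)/\rk E$.

A {\em subsystem} of $X=(E,V)$ is a pair $(E',V')$ with $E'\subset E$ a subsheaf and $V'\subset V\cap H^0(E')$. It is {\em saturated} if $E'$ is a subbundle and $V'=V\cap H^0(E')$; there is then a quotient system. The kernel of the evaluation map $V\otimes\cO\ra E$ is denoted by $N$, and $X$ is {\em generated} if this map is surjective.

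\begin{definition}
Let $\alpha\in[0,\infty]$. A system $X$ of rank $n$ is {\em $\alpha$-stable} ({\em $\alpha$-semistable}) if $\mu_\alpha(X')<(\le)\,\mu_\alpha(X)$ for all subsystems $X'$ of rank $n'$ with $0<n'<n$. It is {\em totally stable} if it is generated and $\alpha$-stable for all $\alpha\in[0,\infty]$.
\end{definition}

For $0<\alpha<\infty$ this is the usual notion, and $0$-stability is stability of $E$. A system which is $0$-stable and $\infty$-stable is $\alpha$-stable for all $\alpha$. Every $\alpha$-semistable system has a filtration by saturated subsystems whose factors are $\alpha$-stable of the same $\alpha$-slope. We write $\cM_\alpha(v)$ for the stack of $\alpha$-semistable systems of type $v$, always assuming $k\ge n$ when $\alpha=\infty$. In that case $V$ generates $E$ generically, so all these stacks are of finite type. For $k\ge n$, we write $G_L(v)$ for $G(\alpha;v)$ with $\alpha$ large and finite.

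\begin{lemma}\label{lem:near}
Fix $v$ and $\alpha$. For all $\alpha'$ close to $\alpha$, the stack $\cM_{\alpha'}(v)$ is open in $\cM_\alpha(v)$. Moreover, if $X\in\cM_\alpha(v)$ and $X'\subset X$ has $\mu_\alpha(X')<\mu_\alpha(X)$, then $\mu_{\alpha'}(X')<\mu_{\alpha'}(X)$.
\end{lemma}

\pf Semistability is an open condition, so only the inequalities need checking. For $\alpha<\infty$, the possible values of $\mu_\alpha(X')$ form a closed discrete set and those of $\lambda(X')$ are bounded. For $\alpha=\infty$, the values of $\lambda(X')$ are finite in number. A system which is not $\infty$-semistable is destabilised by a generated subsystem, of degree $\ge0$, while all subsystems of an $\infty$-semistable system have degree $\le d$.\qed

\medskip
In particular, the set of $\alpha$ for which $\cM_\alpha(v)\ne\emptyset$ is closed.

We recall the following from \cite{He} and \cite[section 3]{BGMN}. For systems $X=(E,V)$, $X'=(E',V')$ of types $v=(n,d,k)$, $v'=(n',d',k')$, the groups $\Ext^q(X,X')$ are the cohomology groups of
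\begin{equation}\label{eq:cone}
\Cone\big(R\Gamma(E^*\otimes E')\oplus(V^*\otimes V')\lra V^*\otimes R\Gamma(E')\big)[-1].
\end{equation}
They vanish for $q>2$, and
\begin{equation}\label{eq:ext2}
\Ext^2(X,X')\cong\Hom(E',N\otimes K)^*.
\end{equation}
The alternating sum of their dimensions is
$$\chi(v,v')=kk'+(k-n)(n'(g-1)-d')-dn',$$
and $\chi(v,v)=kh(v)-n^2(g-1)=1-\beta(v)$. The dual of $\Ext^2(X,X)$ is the kernel of the Petri map $V\otimes H^0(E^*\otimes K)\ra H^0(E\otimes E^*\otimes K)$. If it vanishes, the stack of coherent systems is smooth of dimension $-\chi(v,v)$ at $X$. For $X\in G(\alpha;v)$, it vanishes if and only if $G(\alpha;v)$ is smooth of dimension $\beta(v)$ at $X$ \cite[Proposition 3.10]{BGMN}.

If we scale so that $n=n'=1$ and write $v=(1,\mu,\lambda)$, $v'=(1,\mu',\lambda')$, then
\begin{equation}\label{eq:chi}
\chi(v,v')=\lambda h(v')-(g-1)+\mu'-\mu=\lambda\lambda'+(\lambda-1)(g-1-\mu')-\mu.
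\end{equation}
For triples with $n>0$ and $k\ge0$, the formula for $\chi(v,v)$ shows that
\begin{equation}\label{eq:up}
v\succ w,\quad\chi(w,w)\ge0\quad\Longrightarrow\quad\chi(v,v)>0.
\end{equation}

\begin{lemma}\label{lem:neg}
Let $v$, $v'$ have $n,n'>0$ and $k,k'\ge0$. Suppose that $\chi(v,v)\le0$, $\chi(v',v')\le0$ and $\mu_\alpha(v)=\mu_\alpha(v')>\mu_\alpha(x_0)$. Then $\chi(v,v')\le0$, with equality only if $v$, $v'$ are proportional and $\chi(v,v)=0$.
\end{lemma}

\pf Scale so that $n=n'=1$. We can suppose that $v\ne v'$. If $v'\succ v$, the first expression in \eqref{eq:chi} is negative when $h(v')\le0$, and is less than $\chi(v',v')$ when $h(v')>0$. If $v\succ v'$ and $\lambda>1$, the second expression is less than $\chi(v,v)$.

There remains the case $v\succ v'$, $\lambda\le1$. Then $\alpha<\infty$, $\lambda>0$, and $v'$ lies on the segment from $v$ to $z=(1,c,0)$, where $c=\mu_\alpha(v)>\alpha$. The result follows by linearity, since $\chi(v,z)=-(1-\lambda)(g-1)-\lambda(c-\alpha)<0$.\qed

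\medskip
Define two involutions of $\ZZ^3$ and their composite by
$$Dv=(k-n,d,k),\qquad Sv=(n,\,n(2g-2)-d,\,h(v)),\qquad\Phi=SD.$$
They preserve $\delta$, and direct calculation gives
\begin{equation}\label{eq:serre}
\chi(Dw,Dv)=\chi(Sw,Sv)=\chi(w,\Phi v)=\chi(v,w).
\end{equation}
Suppose that $X$ is $0$-semistable of type $v$ and $h(v)\ge0$. Then $K\otimes E^*$, with any $h(v)$-dimensional space of sections, is a $0$-semistable system of type $Sv$. We call it a {\em Serre dual} of $X$. It is unique if $X$ is {\em complete}, that is, if $V=H^0(E)$. The involution $D$ corresponds to the {\em dual span} $DX=(N^*,V^*)$.

\begin{lemma}\label{lem:dual}
\begin{itemize}
\item[(a)] Let $X$ be generated and $\infty$-(semi)stable of type $v$, with $k>n$. Then $DX$ is a generated $\infty$-(semi)stable system of type $Dv$, and $DDX=X$.
\item[(b)] Let $X$ be any system, and let $\ell$ be the largest value of $\lambda$ on its subsystems. If $G^*$ is a non-zero subbundle of $N$, then $\lambda(G)\ge\ell/(\ell-1)$.
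\end{itemize}
\end{lemma}

\pf For $W\subset V$, let $\rho(W)$ be the rank of the subsheaf of $E$ generated by $W$.

(a) The system $X$ is $\infty$-semistable ($\infty$-stable) if and only if $\rho(W)-\frac nk\dim W$ is non-negative (positive) for $0\ne W\ne V$. The annihilator $W^\perp\subset V^*$ generates a subsheaf of $N^*$ of rank $\rho^*=\dim W^\perp-n+\rho(W)$. Hence
$$\rho^*-\tfrac{k-n}k\dim W^\perp=\rho(W)-\tfrac nk\dim W.$$
This shows both that $V^*\ra H^0(N^*)$ is injective and that $DX$ is (semi)stable. The other assertions are clear.

(b) Let $W\subset V$ be minimal with $G^*\subset W\otimes\cO$. Then $W^*\subset H^0(G)$, and $\rk G\le\dim W-\rho(W)\le(1-\frac1\ell)\dim W$.\qed

\begin{lemma}\label{lem:red}
Let $X$ be $\alpha$-semistable for some $\alpha\in[0,\infty]$, with $k>0$. Then $X$ has a totally stable subquotient $X'\succeq X$.
\end{lemma}

\pf If $\alpha>0$, take a stable quotient bundle of $E$ of least slope, together with the image of $V$. By $\alpha$-semistability this system is $\succeq X$. We can therefore suppose that $E$ is semistable. Among the subsystems on which $\lambda$ is largest, choose one of least rank, and replace its sheaf by the image of the evaluation map. The result is generated, $\infty$-stable and $\succeq X$. If its bundle is not stable, repeat the procedure with $\alpha=\infty$. The rank then drops, so the process ends.\qed

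\medskip
We call $X'$ a {\em reduction} of $X$. If it has the same type as $X$, it is equal to $X$.

\section{Coherent systems for $d<\sigma_Cn$}\label{section:bounds}

We begin with the action of $\Phi$ on types. Let $\nu_j(v)$ be the rank of $\Phi^{-j}v$. Then
\begin{equation}\label{eq:nu}
\nu_0=n,\qquad\nu_{-1}=k-n,\qquad\nu_{j+1}+\nu_{j-1}=(g-3)\nu_j-\delta,
\end{equation}
and $\nu_j(Sv)=\nu_{-j}(v)$, $\nu_j(Dv)=\nu_{-1-j}(v)$. Comparing with \eqref{eq:xi}, we find
$$x_i=\Phi^{-i}x_0,\qquad Dx_i=x_{-1-i},\qquad Sx_i=x_{-2-i}.$$
Here $x_{-1}=(0,0,1)$, and $n_i>0$ for $i\ne-1$. The sequence $n_i$ is increasing for $i\ge-1$. The equation $\chi(x_i,x_i)=1$ reads $(k_i-1)^2=(g-1)n_in_{i-1}$; in particular $\gcd(n_i,k_i)=1$.

Put $\sigma_i=\mu(x_i)$ and $\lambda_i=\lambda(x_i)$, with $\lambda_{-1}=\infty$. Then, whenever the terms are defined,
$$\sigma_i^2=4(g-1)(\lambda_i-1),\qquad\sigma_i+\sigma_{-2-i}=2g-2,\qquad\lambda_i^{-1}+\lambda_{-1-i}^{-1}=1.$$
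It follows that $\sigma_i=4(g-1)/(2g-2-\sigma_{i-1})$ for $i\ge1$. Hence
\begin{gather*}
0=\sigma_0<\sigma_1<\dots<2\lambda_-<2\lambda_+<\dots<\sigma_{-3}<\sigma_{-2}=2g-2,\\
1=\lambda_0<\lambda_1<\dots<\lambda_-<\lambda_+<\dots<\lambda_{-3}<\lambda_{-2}=g,
\end{gather*}
and $(\sigma_i,\lambda_i)\ra(2\lambda_-,\lambda_-)$ as $i\ra+\infty$. Note that $\sigma_2=2+\frac2{g-2}$ and $\lambda_2=1+\frac{g-1}{(g-2)^2}$.

By \eqref{eq:serre} and \eqref{eq:xi},
\begin{equation}\label{eq:kappa}
\chi(x_i,v)=\chi(v,x_{i-1})=k_ik-n_{i-1}d-(n_i-n_{i-2})n.
\end{equation}
This is also the third coordinate of $\Phi^iv$. The set $\{\chi(v,v)>0\}$ has two components, distinguished by the sign of $k$, and $\Phi$ preserves each of them. So, for $k\ge0$,
\begin{equation}\label{eq:out}
\chi(x_i,v)\le0\quad\Longrightarrow\quad\chi(v,v)\le0.
\end{equation}

We shall use four known bounds for a semistable bundle with invariants $\mu$, $\lambda$.
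\begin{itemize}
\item[(i)] If $0\le\mu\le2g-2$, then $\lambda\le1+\frac\mu2$ \cite[Theorem 2.1]{BGN}.
\item[(ii)] If $0<\mu<2$, then $\lambda\le1+\frac{\mu-1}g$ \cite{BGN,M1}.
\item[(iii)] If $C$ is not hyperelliptic and $1\le\mu\le2g-3$, then $\lambda\le\frac{\mu+1}2$ \cite{Re}.
\item[(iv)] If $\Cliff(C)\ge2$, $\mu\le g-1$ and $\lambda\ge2$, then $\lambda\le\frac\mu2$ (\cite[Theorem 2.1]{M2}, \cite[Proposition 3.5]{LN1}).
\end{itemize}

\begin{definition}
A real triple $v$ with $n,k>0$ is {\em extremal} if there is no semistable bundle $E\succ v$.
\end{definition}

By Lemma \ref{lem:red}, there is then no $\alpha$-semistable system $X\succ v$ for any $\alpha$.

\begin{proposition}\label{prop:extremal}
Suppose that $\Cliff(C)\ge2$. Then the types $x_i$ $(i\ne-1)$ and the triples $p_t=(1,2t,t)$ $(\lambda_-\le t\le\lambda_+)$ are extremal.
\end{proposition}

\pf For $x_0$ this is clear. Let
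$$\cB=\{v:\delta(v)<0\text{ and }\nu_j(v)>0\text{ for all }j\in\ZZ\}.$$
This set is invariant under $D$ and $S$. If $w\succeq v$, then $w=av+b(0,0,1)+c(0,-1,0)$ with $a>0$ and $b,c\ge0$. By \eqref{eq:nu}, both $(0,0,1)$ and $(0,-1,0)$ have $\delta<0$ and $\nu_j\ge0$ for all $j$, with $\nu_j>0$ for $j\ne0,-1$. So $w\succeq v\in\cB$ implies $w\in\cB$.

Next, $\nu_j(x_i)=n_{i+j}$ vanishes only for $j=-1-i$. Hence $w\succ x_i$ implies $w\in\cB$ for $i\ne0,-1$. The triples $p_{\lambda_\pm}$ are eigenvectors of $\Phi$ with eigenvalues $\lambda_\pm-1>0$. Hence $\nu_j(p_t)>0$ for all $j$, and $w\succ p_t$ implies $w\in\cB$.

It therefore suffices to show that no system with type in $\cB$ is $\alpha$-semistable for any $\alpha$. If there is one, take one of least rank. By reduction, Serre duality if necessary, and reduction again, we can suppose that it is totally stable with $\mu\le g-1$. Its dual span has type in $\cB$ and rank $k-n>0$, so $k\ge2n$ by minimality. Since $d<2k$, this contradicts (iv).\qed

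\medskip
For curves of Clifford index $1$ we use just one step of this descent. Let $F$ be a semistable bundle with invariants $\mu$ and $\lambda>1$. Take a reduction of $F$, with invariants $\mu'\le\mu$ and $\lambda'\ge\lambda$, and then a reduction of its dual span. This gives a generated stable bundle $G$ with
\begin{equation}\label{eq:G}
1<\mu(G)\le\frac{\mu'}{\lambda'-1},\qquad\lambda(G)\ge\frac{\lambda'}{\lambda'-1},
\end{equation}
where the first inequality follows from $\lambda(G)>1$, (i) and (ii). Bounds of the kind given in the next lemma appear in \cite[section 4]{LN2}.

\begin{lemma}\label{lem:nonhyp}
If $C$ is not hyperelliptic and $F$ is semistable of slope $\mu\ge1$, then
$\lambda(F)\le\max\{\mu-1,\ 1+\frac{\mu-1}{g-1}\}$.
\end{lemma}

\pf Suppose that $\lambda>\max\{1,\mu-1\}$. By \eqref{eq:G}, $2\lambda(G)-\mu(G)-1\ge(\lambda'+1-\mu')/(\lambda'-1)>0$. So $\mu(G)>2g-3$ by (iii), and hence $h^1(G)\le\rk G$. Riemann-Roch now gives
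$$g-2\le\mu(G)-\lambda(G)\le\frac{\mu'-\lambda'}{\lambda'-1},$$
that is, $(g-1)(\lambda'-1)\le\mu'-1$.\qed

\medskip
From now on put $m=1$, $2$ or $\infty$ according as $\Cliff(C)$ is $0$, $1$ or at least $2$. When $m$ is finite, we have $\sigma_{m-1}<\sigma_C\le\sigma_m$ and $\lambda_C=\lambda_m$.

\begin{proposition}\label{prop:bound}
\begin{itemize}
\item[(a)] If $-m-1\le i\le m-1$ and $i\ne-1$, then $x_i$ is extremal, and there is a totally stable system $X_i$ of type $x_i$.
\item[(b)] If $X$ is $\alpha$-semistable for some $\alpha$ and $\mu(X)<\sigma_C$, then $\lambda(X)<\lambda_C$.
\end{itemize}
\end{proposition}

\pf (a) For $m=\infty$, extremality is Proposition \ref{prop:extremal}. The types $x_0$ and $x_{-2}$ are extremal on any curve by (i). If $C$ is not hyperelliptic, Lemma \ref{lem:nonhyp} shows that $x_1$ is extremal. It also shows that $\lambda-\mu\le\lambda_1-2$ for semistable bundles with $\mu\ge2$, with strict inequality if $\mu>2$. By Serre duality, $x_{-3}$ is extremal.

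Since $x_i$ is extremal and primitive, any $\alpha$-semistable system of type $x_i$ is equal to its reduction. Starting from $X_0=(\cO,H^0(\cO))$ and taking Serre duals and dual spans alternately, we obtain $X_{-2},X_1,X_{-3},X_2,\dots$.

(b) By Lemma \ref{lem:red} it is enough to consider semistable bundles. For $m=\infty$ use the extremality of $p_{\lambda_-}$, and for $m=1$ use (i) and (ii). Let $m=2$, and suppose that a semistable bundle has $\mu<\sigma_C$ and $\lambda\ge\lambda_2$. Since $\sigma_2/(\lambda_2-1)=2g-4$, the bundle $G$ of \eqref{eq:G} satisfies
\begin{equation}\label{eq:G2}
1<\mu(G)<2g-4,\qquad\lambda(G)>1+\mu(G)/\sigma_C.
\end{equation}
From now on let $\mu$, $\lambda$ denote the invariants of $F=K\otimes G^*$.

If $C$ is trigonal, (iii) and \eqref{eq:G2} give $\mu(G)>2g-5$. So $2<\mu<3$ and $\lambda>2-(3-\mu)\frac{g-2}{2g-5}$. The bound of Lemma \ref{lem:nonhyp} is convex in $\mu$, and it is at most this linear function at $\mu=2$ and at $\mu=3$. This is a contradiction.

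If $C$ is a plane quintic, we find in the same way $2<\mu<5$ and $\lambda>\frac35\mu$. Lemma \ref{lem:nonhyp} gives $\mu>\frac52$, so $\lambda-1>\frac\mu5$. Apply \eqref{eq:G} to $F$. If $\lambda'\ge2$, replace $F$ by the bundle of its reduction, and otherwise by the new bundle $G$. We can thus suppose that $F$ is generated and stable, with $\mu<5$, $\lambda\ge2$ and $\lambda>\frac35\mu$. By (iii), $\mu\ge3$.

Let $H=\cO_C(1)$, so that $K=H^2$, and let $M$ be the kernel of the evaluation map of $H$. For $p\in C$ there is an exact sequence $0\ra H^{-1}(p)\ra M\ra\cO(-p)\ra0$. Hence
$$3h^0(F)\le h^0(F\otimes H^{-1}(p))+h^0(F(-p))+h^0(F\otimes H).$$
Here $h^0(F(-p))=h^0(F)-\rk F$ and $h^0(F\otimes H)=\deg F+h^0(H\otimes F^*)$. Semistable bundles of slope $\le2$ have $\lambda\le\frac65$ by (a), so
$$2\lambda\le\mu+\tfrac15+\lambda(F\otimes H^{-1}(p)).$$
The last term is $0$ if $\mu<4$. In any case $h^0(F\otimes H^{-1})=0$, so for $p\ne q$ the spaces of sections of $F\otimes H^{-1}(p)$ and $F\otimes H^{-1}(q)$ are independent in $H^0(F\otimes H^{-1}(p+q))$. This last bundle has slope $<2$, so the term in question is at most $\frac35$ for suitable $p$. Whether $\mu<4$ or $\mu\ge4$, we get $2\lambda\le\frac65\mu$, a contradiction.\qed

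\section{Irreducibility of the moduli space}\label{section:irred}

Write $c_i(\alpha)=\mu_\alpha(x_i)$, with $c_{-1}(\alpha)=\infty$, and $c(\alpha)=\mu_\alpha(1,\sigma_C,\lambda_C)$.

\begin{definition}
Let $i$ be an integer with $0<|i|\le m$, and let $\alpha\in[0,\infty]$. The pair $(\alpha,v)$ lies in {\em zone $i$} if
$$c_{i-1}(\alpha)<\mu_\alpha(v)\le c_i(\alpha)$$
and, when $i>0$, also $\mu_\alpha(v)<c(\alpha)$. The {\em closed zone $i$} is defined in the same way, but allowing $\mu_\alpha(v)=c_{i-1}(\alpha)$.
\end{definition}

The zones with $i>0$ cover the range $c_0(\alpha)<\mu_\alpha(v)<c(\alpha)$. Those with $i<0$ are needed only for the induction in section \ref{section:ne}. If $\mu_\alpha(v)=c_i(\alpha)$ in zone $i$, then $i\ne-1,m$, so $X_i$ exists.

\begin{proposition}\label{prop:van}
Let $X$ be $\alpha$-semistable of type $v$, with $(\alpha,v)$ in zone $i$. Then
\begin{itemize}
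\item[(a)] every non-zero quotient bundle of $E$ has slope $>\sigma_{i-1}$;
\item[(b)] every non-zero subbundle of $N\otimes K$ has slope $\le\sigma_{i-1}$, and the inequality is strict if $\mu_\alpha(v)<c_i(\alpha)$.
\end{itemize}
Consequently $\Ext^2(X,X')=0$ for any two $\alpha$-semistable systems in the same zone.
\end{proposition}

\pf (a) Otherwise $E$ has a stable quotient of slope $\le\sigma_{i-1}$. As $x_{i-1}$ is extremal, this quotient has $\lambda\le\lambda_{i-1}$. The corresponding quotient system has $\alpha$-slope at most $c_{i-1}(\alpha)$, which contradicts semistability.

(b) Let $X'\subset X$ be a subsystem on which $\lambda$ takes its largest value $\ell$. Then $X'$ is $\infty$-semistable. Suppose that $\ell\ge\lambda_i$, so that $i\ne-1$. If $i=m$, Proposition \ref{prop:bound}(b) gives $\mu_\alpha(X')\ge c(\alpha)$, which is impossible. Otherwise $x_i$ is extremal, so either the type of $X'$ is proportional to $x_i$ or $\mu(X')>\sigma_i$. Since $\mu_\alpha(X')\le\mu_\alpha(v)\le c_i(\alpha)$, we must have $\ell=\lambda_i$ and $\mu_\alpha(v)=c_i(\alpha)$.

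Thus $\ell\le\lambda_i$, strictly if $\mu_\alpha(v)<c_i(\alpha)$. Let $G^*\subset N$ be a stable subbundle of largest slope. By Lemma \ref{lem:dual}(b), $\lambda(G)\ge\lambda_{-1-i}$. Since $x_{-1-i}$ is extremal,
$$\mu(G)\ge\sigma_{-1-i}=2g-2-\sigma_{i-1}.$$
Both inequalities are strict if $\ell<\lambda_i$. This proves (b).

The last assertion follows from (a), (b) and \eqref{eq:ext2}.\qed

\begin{proposition}\label{prop:mukai}
Let $0<\alpha<\infty$. Suppose that $\cM_\alpha(v)\ne\emptyset$ and that $\Ext^2(X,X')=0$ for all $X,X'\in\cM_\alpha(v)$. Then $\cM_\alpha(v)$ is smooth and irreducible.
\end{proposition}

\pf The stack is smooth of pure dimension $-\chi(v,v)$. We first construct a smooth projective scheme $P$ mapping onto it, and then show that $P$ is connected.

The critical values of $\alpha$ are rational, so we can take $\alpha$ rational. By \cite{KN,LeP}, $\cM_\alpha(v)=[R/\GL(H)]$, where $R$ parametrises $\alpha$-semistable systems with an isomorphism $H\cong H^0(E(l))$, $l\gg0$, and $R$ has a projective good quotient $\widetilde G$. The $\alpha$-semistable systems of $\alpha$-slope $\mu_\alpha(v)$, together with $0$, form an abelian category, whose subobjects are saturated subsystems.

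Fix $p\in C$. Let $\widehat R\ra R$ be the vector bundle whose fibre over $X$ is $\Hom(\CC^n,E_p)$. Say that $s:\CC^n\ra E_p$ {\em spans} $X$ if its image does not lie in $E'_p$ for any subobject $X'\ne X$. The map $\widehat R\ra\widetilde G$ is affine, so we can apply the numerical criterion of \cite[Proposition 2.5]{Ki}, for the character $\det$, over each affine open subset of $\widetilde G$.

A one-parameter subgroup under which $(X,s)$ has a limit in $\widehat R$ determines a decreasing filtration $(X^{\ge j})_{j\in\ZZ}$ by subobjects, with $\operatorname{im}s\subset E^{\ge0}_p$. Every such filtration arises in this way. The weight of $\det$ is $\sum_jj\,h^0(\operatorname{gr}^jE(l))$. If $s$ spans $X$, then $X^{\ge0}=X$, and the weight is positive unless the subgroup is trivial. If $\operatorname{im}s\subset E'_p$ with $X'\ne X$, the filtration with $X^{\ge-1}=X$, $X^{\ge0}=X'$, $X^{\ge1}=0$ has negative weight. So the semistable points are the spanning pairs, and they are all stable.

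If $s$ spans $X$, a morphism $\phi:X\ra X'$ in our category with $\phi_ps=0$ is zero. In particular the stabilisers of spanning pairs are trivial. The quotient $P$ is therefore smooth of pure dimension $e=n^2-\chi(v,v)$, and it carries a universal family $(\cE,\cV)$ with a universal $s$. The scalars act with weight $1$ on the fibres of $\widehat R\ra R$, so all invariant functions come from $R$. Hence $P$ is projective over $\widetilde G$, and so is projective. It maps onto $\cM_\alpha(v)$, since any isomorphism $s$ spans.

Let $P_0$ be a component of $P$ and $\pi:P_0\times C\ra P_0$ the projection. For any point $a=(X,s)$ of $P$, define a perfect complex $\cK_a$ on $P_0$ as
$$\Cone\big(R\pi_*(E^*\otimes\cE)\oplus(V^*\otimes\cV)\oplus\cO\lra(V^*\otimes R\pi_*\cE)\oplus\cE_p^{\oplus n}\big)[-1].$$
Over $b=(X',s')\in P_0$, the map to the first summand is that of \eqref{eq:cone}. The map to the second is $(\phi,t)\mapsto\phi_ps-ts'$, where $t$ is the coordinate in $\cO$. Since $\Ext^2(X,X')=0$, the fibres of $\cK_a$ have cohomology only in degrees $0$ and $1$. So $\cK_a$ is represented by a map of vector bundles $\cK^0\ra\cK^1$, and $\rk\cK^1-\rk\cK^0=e-1$. The kernel of this map at $b$ is
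$$\{(\phi,t)\in\Hom(X,X')\oplus\CC:\phi_ps=ts'\}.$$
If $t=0$, then $\phi=0$. If $t\ne0$, then $\phi$ is surjective because $s'$ spans, and hence is an isomorphism. Thus the map fails to be injective precisely at $b=a$.

If $a\in P_0$, Porteous' formula \cite[Theorem 14.4]{F} shows that $c_e(\cK^1-\cK^0)$ has positive degree. If $a\notin P_0$, the cokernel is a vector bundle of rank $e-1$, so this class is zero. But by Grothendieck-Riemann-Roch, the Chern character of $\cK_a$ in $H^*(P_0,{\mathbb Q})$ depends only on the type of $X$, and so is independent of $a$. Hence $P=P_0$.\qed

\begin{theorem}\label{thm:irred}
Suppose that $d>0$, $\alpha>0$ and $G(\alpha;n,d,k)\ne\emptyset$. If $d<\sigma_Cn$, then \eqref{eq:range} holds. Whenever \eqref{eq:range} holds, $G(\alpha;n,d,k)$ is smooth and irreducible of dimension $\beta(n,d,k)$.
\end{theorem}

\pf The first assertion follows from Proposition \ref{prop:bound}(b). Any element of $G(\alpha;v)$ contains $X_0$ properly, so $\mu_\alpha(v)>c_0(\alpha)$. If \eqref{eq:range} holds, $(\alpha,v)$ therefore lies in a zone. By Propositions \ref{prop:van} and \ref{prop:mukai}, all Petri maps are injective and $\cM_\alpha(v)$ is irreducible. The stable locus is open in $\cM_\alpha(v)$, and the result follows.\qed

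\begin{corollary}\label{cor:bn}
If $0<d<\sigma_Cn$ and $B(n,d,k)\ne\emptyset$, then $B(n,d,k)$ is irreducible of dimension $\beta(n,d,k)$, with singular locus $B(n,d,k+1)$.
\end{corollary}

\pf It is the image of an open subset of $G(\alpha;n,d,k)$ for small $\alpha$. The Petri map of $(E,H^0(E))$ is injective at each of its points, so it is locally the pullback of a generic determinantal variety by a smooth map. Since $d<n(g-1)$, this gives the dimension and the singular locus.\qed

\section{Non-emptiness}\label{section:ne}

If $(\alpha,v)$ lies in a zone, then $\cM_\alpha(v)$ is empty or smooth of pure dimension $-\chi(v,v)$, by Proposition \ref{prop:van}. This includes the cases $\alpha=0$ and $\alpha=\infty$. We need three lemmas.

\begin{lemma}\label{lem:nec}
Let $X$ be $\alpha$-stable of type $v\ne x_i$, with $(\alpha,v)$ in zone $i$. Then $\chi(x_i,v)\le0$ and $\chi(v,v)\le0$.
\end{lemma}

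\pf By \eqref{eq:out} it suffices to prove the first inequality. If $\mu_\alpha(v)<c_i(\alpha)$, Proposition \ref{prop:van} gives $\Hom(X,X_{i-1})=\Ext^2(X,X_{i-1})=0$, and we conclude by \eqref{eq:kappa}.

If $\mu_\alpha(v)=c_i(\alpha)$, then $\Ext^2(X_i,X)=0$, so we can suppose that there is a non-zero morphism $X_i\ra X$. By stability it is generically an isomorphism, so $v=x_i+(0,a,b)$ with $a,b\ge0$. If $\alpha<\infty$, equality of the $\alpha$-slopes gives $a=0$, and extremality then gives $b=0$, contrary to hypothesis. So $\alpha=\infty$, $b=0$, $a\ge1$, and $\chi(x_i,v)=1-an_{i-1}\le0$.\qed

\begin{lemma}\label{lem:gen}
Let $(\alpha,v)$ lie in a zone, and let $X$ be a general point of a component of $\cM_\alpha(v)$. If $X$ has a saturated subsystem of type $w$ with $\mu_\alpha(w)=\mu_\alpha(v)$, then $\chi(w,v-w)\ge0$.
\end{lemma}

\pf Only finitely many $w$ can occur. Put $u=v-w$. Since $\Ext^2$ vanishes, the stack of extensions of a point of $\cM_\alpha(u)$ by a point of $\cM_\alpha(w)$ has dimension
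$$-\chi(w,w)-\chi(u,u)-\chi(u,w)=-\chi(v,v)+\chi(w,u).$$
Its map to $\cM_\alpha(v)$ is representable, so it dominates no component if $\chi(w,u)<0$.\qed

\begin{lemma}\label{lem:wall}
Let $(\alpha,v)$ lie in zone $i$, with $\chi(v,v)\le0$ and $\cM_\alpha(v)\ne\emptyset$. Then $\cM_{\alpha'}(v)\ne\emptyset$ for $\alpha'$ close to $\alpha$ in each of the following cases:
\begin{itemize}
\item $\mu_\alpha(v)<c_i(\alpha)$;
\item $\mu_\alpha(v)=c_i(\alpha)$, $\alpha'<\alpha$ and $\chi(v,x_i)\le0$;
\item $\mu_\alpha(v)=c_i(\alpha)$, $\alpha'>\alpha$ and $\chi(x_i,v)\le0$.
\end{itemize}
\end{lemma}

\pf Take $X$ as in Lemma \ref{lem:gen}, and suppose that it is not $\alpha'$-semistable. If $\alpha'<\alpha$, then by Lemma \ref{lem:near} it has a saturated subsystem of type $w$ with $\mu_\alpha(w)=\mu_\alpha(v)$ and $v\succ w$. By \eqref{eq:up}, $\chi(w,w)<0$. Let $u$ be the type of an $\alpha$-stable factor of the quotient. If $u\ne x_i$, then $\chi(w,u)<0$ by Lemmas \ref{lem:nec} and \ref{lem:neg}. If $u=x_i$, then $\chi(v,u)\le0$ and $h(u)>0$, so $\chi(w,u)<0$ by \eqref{eq:chi}. Summing over the factors contradicts Lemma \ref{lem:gen}.

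If $\alpha'>\alpha$, it is the quotient which has a type $w$ with $v\succ w$. We find in the same way $\chi(u,w)<0$ for each factor of the subsystem, using $\lambda_i>1$ in \eqref{eq:chi} when $u=x_i$.\qed

\medskip
Put $q=(0,\alpha,-1)$ for $\alpha<\infty$. If $\mu_\alpha(v)=c_j(\alpha)$, we can write $v=bx_j+sq$ with $b>0$, and then
\begin{equation}\label{eq:line}
\chi(x_j,v)=b-s(k_j+\alpha n_{j-1}),\qquad\chi(v,x_j)=b-s(k_{j+1}+\alpha n_j).
\end{equation}
For $\alpha=\infty$ the same holds with $q=(0,1,0)$ and with the brackets replaced by $n_{j-1}$ and $n_j$. In particular, if $j>0$ and $\mu_\alpha(v)=c_j(\alpha)$, then
\begin{equation}\label{eq:next}
\chi(x_j,v)\le0\quad\Longrightarrow\quad\chi(x_{j+1},v)=\chi(v,x_j)<0.
\end{equation}

\begin{proposition}\label{prop:exist}
Let $v$ be an integral type with $n>0$ and $k\ge0$. If $(\alpha,v)$ lies in the closed zone $i$ and $\chi(x_i,v)\le0$, then $\cM_\alpha(v)\ne\emptyset$.
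\end{proposition}

\pf We use induction, taking $i$ in the order $-1,1,-2,2,\dots$. By \eqref{eq:out} and \eqref{eq:up}, we have $\chi(v,v)\le0$ and $v\not\succeq x_j$ for all $j\ne-1$.

\smallskip
{\em The case $i=1$, $k\le n$.} The hypothesis is $k\le n+\frac1g(d-n)$. If $k=0$, take a semistable bundle. If $k<n$ and $\mu_\alpha(v)=c_0(\alpha)$, take $X_0^{\oplus k}\oplus(F,0)$ with $F$ semistable. If $k=n$ and one of $\alpha=\infty$, $n=1$, $d=n$ holds, a direct sum of rank one systems with one section each will do. In all other cases, \cite[Theorem 3.3(v)]{BGMMN1} provides a system which has $E$ stable and is $\alpha$-stable whenever $\alpha(n-k)<d$.

\smallskip
{\em The remaining cases with $i>0$.} We first treat two special values of $\alpha$.

(1) Suppose that $\alpha=\infty$. Then $k>n$, the pair $(\infty,Dv)$ lies in the closed zone $-i$, and $\chi(x_{-i},Dv)=\chi(v,x_{i-1})\le0$. By induction there is an $\infty$-semistable system of type $Dv$. The subsystem generated by its sections has the same rank, and has degree $d'\le d$. Its dual span is $\infty$-semistable of type $(n,d',k)$. Embedding the bundle in one of the same rank and degree $d$ preserves $\infty$-semistability.

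(2) Suppose that $\alpha<\infty$ and $\mu_\alpha(v)=c_{i-1}(\alpha)$. Then $j=i-1\ge1$, since $k>n$ and $\chi(x_1,v)\le0$ imply $\mu_\alpha(v)>c_0(\alpha)$. Put $a=\max\{0,\chi(x_j,v)\}$ and $w=v-ax_j$. As $\chi(v,x_j)\le0$, we have $s>0$ in \eqref{eq:line}. If $a>0$, then
$$w=s\big((k_j+\alpha n_{j-1})x_j+q\big),$$
which has positive rank and $\lambda(w)>1$. In any case $(\alpha,w)$ lies in zone $j$ and $\chi(x_j,w)\le0$. By induction there exists $W\in\cM_\alpha(w)$, and $X_j^{\oplus a}\oplus W\in\cM_\alpha(v)$.

Now let $\alpha<\infty$ and $\mu_\alpha(v)>c_{i-1}(\alpha)$. Since $v\not\succeq x_i$, we have $\lambda(v)<\lambda_i$. Hence $\mu_{\alpha'}(v)$ is less than both $c_i(\alpha')$ and $c(\alpha')$ for all $\alpha'>\alpha$. Let $\alpha_1$ be the finite value $\alpha'>\alpha$ at which $\mu_{\alpha'}(v)=c_{i-1}(\alpha')$, or $\infty$ if there is none. By (1) and (2), $\cM_{\alpha_1}(v)\ne\emptyset$. The set of $\alpha'\in[\alpha,\alpha_1]$ with $\cM_{\alpha'}(v)\ne\emptyset$ is closed, and by Lemma \ref{lem:wall} its least element is $\alpha$. Here, when $\mu_{\alpha_1}(v)=c_{i-1}(\alpha_1)$, the lemma is applied at $\alpha_1$ in zone $i-1$, using $\chi(v,x_{i-1})\le0$.

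\smallskip
{\em The case $i<0$.} Again there are two special values.

($1'$) Suppose that $\alpha=0$. If $h(v)\le0$, any semistable bundle has enough sections. This covers $i=-1$, because $\chi(x_{-1},v)=h(v)$. Otherwise $(0,Sv)$ lies in the closed zone $-1-i$, and $\chi(x_{-1-i},Sv)=\chi(v,x_{i-1})\le0$. Apply induction and take a Serre dual.

($2'$) Suppose that $\mu_\alpha(v)=c_i(\alpha)$, so that $i\le-2$. Put $a=\max\{0,\chi(v,x_i)\}$ and $w=v-ax_i$. If $a>0$, then \eqref{eq:line} gives $w=s(b'x_i+q)$ with $s>0$ and $b'\ge1$. So $w$ has positive rank and $\lambda(w)\ge0$. The pair $(\alpha,w)$ lies in the closed zone $i+1$, and $\chi(x_{i+1},w)=\chi(w,x_i)\le0$. We conclude as in (2).

Finally let $\alpha>0$ and $\mu_\alpha(v)<c_i(\alpha)$. Since $v\not\succeq x_{i-1}$, we have $\mu(v)>\sigma_{i-1}$. Hence $\mu_{\alpha'}(v)>c_{i-1}(\alpha')$ for all $\alpha'<\alpha$. Let $\alpha_1$ be the value $\alpha'\in[0,\alpha)$ at which $\mu_{\alpha'}(v)=c_i(\alpha')$, or $0$ if there is none. Then $\cM_{\alpha_1}(v)\ne\emptyset$, and Lemma \ref{lem:wall} allows us to increase the parameter from $\alpha_1$ to $\alpha$.\qed

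\begin{theorem}\label{thm:non}
Suppose that $d>0$, $\alpha>0$, $\alpha(n-k)<d$ and \eqref{eq:range} holds. Let $i$ be the least positive integer with $\mu_\alpha(n,d,k)\le\mu_\alpha(x_i)$. Then $G(\alpha;n,d,k)\ne\emptyset$ if and only if either $(n,d,k)=x_i$ or both of the following hold:
\begin{itemize}
\item $(n_i+n_{i-1})k\le n_{i-1}d+(n_i-n_{i-2})n$;
\item $\beta(n,d,k)\ne1$ or $\gcd(n,d,k)=1$.
\end{itemize}
The same statement is true for $\alpha=0$, with $B(n,d,k)$ in place of $G(\alpha;n,d,k)$.
\end{theorem}

\pf The pair $(\alpha,v)$ lies in zone $i$. If $v=x_i$, we have the system $X_i$, so suppose that $v\ne x_i$. By \eqref{eq:kappa} the first condition is $\chi(x_i,v)\le0$. It is necessary by Lemma \ref{lem:nec}, and we now assume it.

By Proposition \ref{prop:exist} we can take $X$ as in Lemma \ref{lem:gen}. Suppose that $X$ is not $\alpha$-stable, and let $w$ be the type of an $\alpha$-stable saturated subsystem of the same $\alpha$-slope. Then $\chi(w,v-w)\ge0$, whereas $\chi(x_i,v-x_i)<0$. So $w\ne x_i$, and $\chi(x_i,w)\le0$. Let $u$ be the type of an $\alpha$-stable factor of the quotient. If $u=x_i$, then $\chi(w,u)<0$ by \eqref{eq:next}. Otherwise $\chi(w,u)\le0$ by Lemma \ref{lem:neg}. We must therefore have equality in Lemma \ref{lem:neg} for every $u$. Hence $\chi(v,v)=0$ and $v$ is not primitive. This proves that the two conditions are sufficient.

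Conversely, suppose that $\chi(v,v)=0$ and $v=ay$ with $y$ primitive and $a\ge2$. Let $\alpha>0$. By what we have just proved and Theorem \ref{thm:irred}, $G(\alpha;y)$ is a curve. The direct sums of $a$ distinct points of this curve depend on $a$ parameters and have $a$-dimensional automorphism groups. They therefore form a subset of dimension $0$ in the stack $\cM_\alpha(v)$, which is irreducible of dimension $0$. So they are dense, and the stable locus is empty. The case $\alpha=0$ follows, since a $0$-stable system is $\alpha$-stable for small $\alpha>0$.\qed

\begin{corollary}\label{cor:generic}
Suppose that $d>0$, $\alpha>0$ and \eqref{eq:range} holds, and let $(E,V)$ be a generic element of $G(\alpha;n,d,k)$.
\begin{itemize}
\item[(a)] If $k\le n$, the evaluation map is injective. If $k<n$, its cokernel is a vector bundle $F$ with $h^0(F^*)=0$.
\item[(b)] If $k>n$, then $(E,V)$ is generated.
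\item[(c)] If $d<\sigma_Cn$, then $E$ is stable. In particular, all the non-empty moduli spaces of this type are birational.
\end{itemize}
\end{corollary}

\pf (a) For $n=1$ this is trivial. For $n\ge2$, systems of this kind form a non-empty open subset of $G(\alpha;v)$ by \cite[Proposition 3.1 and Theorem 3.3]{BGMMN1}, and we apply Theorem \ref{thm:irred}.

For (b) and (c), let $(\alpha,v)$ lie in zone $i$. If $v=x_i$, the moduli space is the point $X_i$. So suppose that $\chi(x_i,v)\le0$.

(b) We show by induction on $i$ that the generic point of $\cM_\alpha(v)$ is generated whenever $k>n$ and $\chi(x_i,v)\le0$. Take $\alpha_1>\alpha$ as in the proof of Proposition \ref{prop:exist}. The stacks $\cM_{\alpha'}(v)$ for $\alpha'\in[\alpha,\alpha_1]$ are non-empty, and are irreducible when $\alpha'<\infty$. By Lemma \ref{lem:near} it suffices to show that generated systems are dense in $\cM_{\alpha_1}(v)$.

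If $\alpha_1<\infty$, this stack is irreducible and contains $X_{i-1}^{\oplus a}\oplus W$, where $W$ can be taken generated by induction. Let $\alpha_1=\infty$. A system whose evaluation map has cokernel of length $t\ge1$ is obtained from a point of $\cM_\infty(n,d-t,k)$ by a modification depending on $nt$ parameters. These systems form a locus of dimension at most $-\chi(v,v)-kt+nt<-\chi(v,v)$, as required.

(c) Let the parameter decrease from $\alpha$ to $0$. The inequality \eqref{eq:range} continues to hold. By Proposition \ref{prop:van}(a) we have $\mu(v)>\sigma_{i-1}$, so we can leave zone $i$ only by entering zone $i+1$. In that case $\chi(x_{i+1},v)<0$ by \eqref{eq:next}. This happens finitely many times, since $\mu(v)<\sigma_C$. So, by Theorem \ref{thm:non}, there are $\alpha'$-stable systems of type $v$ for every $\alpha'\in[0,\alpha]$. They remain stable for nearby parameters, and the result follows from irreducibility.\qed

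\section{Examples with $d\ge\sigma_Cn$}\label{section:ex}

Until the proof of Theorem \ref{thm:sharp}, we suppose that $\Cliff(C)\ge2$. Let $\Lambda$ be the set of integral types with
$$n>0,\qquad k>0,\qquad\chi(v,v)\ge0,\qquad\delta(v)\ge0.$$
These conditions give $\lambda(g-1-\lambda)\ge g-1$. Since $\lambda_\pm$ are irrational, it follows that $\lambda_-<\lambda(v)<\lambda_+$. The set $\Lambda$ is invariant under $D$ and $S$, and hence $2\lambda_-<\mu(v)<2\lambda_+$. If $X$ is $\alpha$-semistable and $X\succeq v\in\Lambda$, then the type of $X$ is in $\Lambda$, by \eqref{eq:up} and the extremality of $p_t$ for $t=\min\{\lambda(X),\lambda_+\}$. In particular, reduction preserves $\Lambda$, and on $\Lambda$ it does not increase $\delta$.

Put $f(t)=t+g-1-\frac{g-1}t$ and $z(t)=(1,f(t),t)$. The function $f$ is increasing, $f(\lambda_\pm)=2\lambda_\pm$ and $\chi(z(t),z(t))=0$. Moreover $Sz(t)=z(\frac{g-1}t)$, and $Dz(t)$ is proportional to $z(\frac t{t-1})$. If $v\in\Lambda$, then $\mu(v)=f(t)$ for some $t\in(\lambda_-,\lambda_+)$, and we have $v\succeq z(t)$ and $Sv\succeq Sz(t)$. Hence
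\begin{equation}\label{eq:psi}
w\succeq Sv\quad\Longrightarrow\quad\mu(Dw)\le f(\psi(t)),\qquad\text{where }\psi(t)=\frac{g-1}{g-1-t}.
\end{equation}
The map $\psi$ is an increasing bijection of $(\lambda_-,\lambda_+)$, and its iterates decrease to $\lambda_-$.

\begin{proposition}\label{prop:sing}
For every $\varepsilon>0$ there exist $\alpha>0$ and an $\alpha$-stable system $X$ with $\sigma_C<\mu(X)<\sigma_C+\varepsilon$ and $\Ext^2(X,X)\ne0$.
\end{proposition}

\pf The curve has a pencil of degree $\lfloor\frac{g+3}2\rfloor$, whose type is in $\Lambda$. Reduce it, and then repeat the following sequence of operations: Serre dual, reduction, dual span, reduction. By \eqref{eq:psi} we obtain totally stable systems $A=(E,V)$, with types in $\Lambda$, such that $\mu(A)\ra2\lambda_-$. Since $\delta\ge0$, also $\lambda(A)\ra\lambda_-$.

Write $\mu(A)=f(t)$, and let $F\subset N\otimes K$ be a stable subbundle of largest slope. Then
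$$\mu(F)\ge2g-2-\frac{f(t)}{t-1}=f(\psi^{-1}(t))>\mu(A).$$
On the other hand, Lemma \ref{lem:dual}(b) gives $\lambda(K\otimes F^*)\ge u$, where $u=\lambda(A)/(\lambda(A)-1)$. Since $p_u$ is extremal, $\mu(F)\le2g-2-2u$, which tends to $2\lambda_-$.

Choose $\alpha_0>0$ with $\mu_{\alpha_0}(A)=\mu(F)$. As $\Ext^1(F,E)\ne0$, there is a non-trivial extension
$$0\lra A\lra X\lra(F,0)\lra0.$$
The only proper saturated subsystem of $X$ of the same $\alpha_0$-slope is $A$. So $X$ is $\alpha$-stable for $\alpha$ slightly less than $\alpha_0$ (compare \cite[Proposition 2.6]{BGMMN2}). Its slope lies between $\mu(A)$ and $\mu(F)$. Its evaluation map has kernel $N$, and its bundle maps onto $F\subset N\otimes K$. Now apply \eqref{eq:ext2}.\qed

\medskip
To obtain reducible moduli spaces, we move pencils towards the slope $\sigma_C$ without any reductions.

\begin{lemma}\label{lem:transport}
Let $a_0=(1,c,2)\in\Lambda$ and $a_j=\Phi^{-j}a_0$. Suppose that $\delta\ge c-4$ for every totally stable system with type in $\Lambda$. Then, for all $j\ge0$ and $\alpha>0$, every element of $G(\alpha;a_j)$ is complete and totally stable. Serre duality followed by the dual span gives a bijection $G(\alpha;a_j)\ra G(\alpha;a_{j+1})$ preserving $\dim\Ext^q(X,X)$ for all $q$. Moreover $\mu(a_j)>\sigma_C$ and $\mu(a_j)\ra\sigma_C$.
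\end{lemma}

\pf Let $X$ be semistable for some parameter in $[0,\infty]$, of type $a_j$ or $Sa_j$. This type is primitive and has $\delta=c-4$. A reduction $X'$ of $X$, of rank $n'$, satisfies
$$c-4\le\delta(X')\le\frac{n'}n(c-4),$$
and the second inequality is strict if $X'\succ X$. So the two types are proportional, and $X'=X$. If $X$ were not complete, a reduction of $(E,H^0(E))$ would have $\delta<c-4$. Serre duality and the dual span are therefore defined and invertible on these systems.

The first operation preserves the Petri map, and the second preserves $\Hom(E,N\otimes K)$. So both preserve $\dim\Ext^2(X,X)$. They also preserve $\chi(v,v)$, and all the systems are simple, so $\dim\Ext^1(X,X)$ is preserved too. The last assertion follows from \eqref{eq:psi}.\qed

\begin{remark}
For $c=4$ the hypothesis is automatic, so $G(\alpha;a_j)\ne\emptyset$ if and only if $C$ is tetragonal. Thus, for $g\ge7$, non-emptiness at slopes just above $2\lambda_-$ is no longer the same on all curves with $\Cliff(C)\ge2$.
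\end{remark}

\begin{lemma}\label{lem:even}
If $C$ is very general of sufficiently large even genus, the hypothesis of Lemma \ref{lem:transport} holds with $c=\frac g2+1$.
\end{lemma}

\pf On a smooth curve generating the Picard group of a K3 surface, every semistable bundle with $0\le\mu\le g-1$ satisfies
\begin{equation}\label{eq:FL}
\lambda\le1+\frac1g+\frac{g\mu^2}{4(g-1)^2}
\end{equation}
\cite[Theorem 1.1]{FL}. The existence of a semistable bundle of given rank and degree with $h^0\ge k$ is a closed condition on the curve. So \eqref{eq:FL} holds on $C$.

Among the totally stable systems with type in $\Lambda$, choose one with least $\delta$ and, subject to this, least rank. Using a reduction of a Serre dual, we can suppose that $\mu\le g-1$. Using a reduction of the dual span, we see that $k\ge2n$. If $n=1$, then $\delta\ge\Cliff(C)-2=\frac g2-3$.

Let $n\ge2$. Since $E$ is generated, there is an exact sequence $0\ra\cO^{\oplus(n-1)}\ra E\ra\det E\ra0$. So $h^0(\det E)\ge3$, and $d\ge\frac23g$ by the Brill-Noether theorem. As $\lambda\ge2$, \eqref{eq:FL} gives $\mu\ge\sqrt g$, and then $2\lambda/\mu\le\mu/2g+o(1)$, uniformly as $g\ra\infty$. Hence
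$$\delta\ge d\left(1-\frac{\min\{g,d/2\}}{2g}-o(1)\right)\ge\left(\frac59-o(1)\right)g,$$
which exceeds $\frac g2-3$ for large $g$.\qed

\begin{proposition}\label{prop:tetra}
Let $C$ be a general tetragonal curve of genus $g\ge7$. Let $j\ge1$, write $a=\Phi^{-j}(1,4,2)=(n,2k,k)$, and put $r=k-n$ and $v=ra+(0,1,0)$. Then $G_L(v)$ is reducible.
\end{proposition}

\pf We show that $G_L(v)$ contains a non-empty open set of systems which are not generated, and that it also contains a generated system. Since being generated is an open condition, this will suffice.

Let $L$ be the line bundle of degree $4$ with $h^0(L)=2$. Then $h^0(L^2)=3$ \cite{Ba}, so $H=H^0(K\otimes L^{-2})$ has dimension $e=g-6\ge1$. Let $A_j=(E_j,V_j)$ be the system of type $a_j$ obtained from $L$ by Lemma \ref{lem:transport}. We have $\dim\Ext^2(A_j,A_j)=e$ and $\chi(a_j,a_j)=e+1$. So $A_j$ and $DA_j$ are rigid, that is, they have no non-trivial self-extensions. There are exact sequences
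$$0\lra E_j\otimes K^{-1}\lra H^1(E_j)\otimes\cO\lra E_{j+1}\lra0.$$
The construction of $E_{j+1}$ from $E_j$ is thus an additive functor which preserves surjections. Multiplication of sections gives a map $H\otimes L^{-1}\ra E_1^*$ which is injective on every fibre. Its dual is a surjection $E_1\ra E_0^{\oplus e}$, and we obtain surjections $E_j\ra E_{j-1}^{\oplus e}$ for all $j\ge1$.

Write $A=(E,V)$ for $A_j$, and $B=E_{j-1}=N\otimes K$. Then $\rk B=r$, and $n\ge(e+2)r$ by \eqref{eq:nu}. We have a surjection
\begin{equation}\label{eq:phi}
(\phi_1,\dots,\phi_e):E\lra B^{\oplus e}.
\end{equation}
By \eqref{eq:ext2}, the $\phi_l$ form a basis of $\Hom(E,B)$.

Linearly independent vectors $u_1,\dots,u_r\in E_p$ define an extension
$$0\lra E^{\oplus r}\lra E'\lra\cO_p\lra0,$$
and hence an $\infty$-semistable system $X=(E',V^{\oplus r})$ of type $v$. A generated subsystem of $X$ with $\lambda=\lambda(A)$ lies in $A^{\oplus r}$. It has slope at least $\mu(A)$, since $a$ is extremal. So it is of the form $A\otimes U$ with $U\subset\CC^r$. For $U\ne\CC^r$ it is saturated, because the $u_l$ are independent. It follows that $X\in G_L(v)$.

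Choose the $u_l$ so that the $\phi_1(u_l)$ form a basis of $B_p$. The map $\Hom(E,B)^{\oplus r}\ra\Ext^1(\cO_p,B)\cong B_p$ is then surjective, with kernel $\Hom(E',B)$. So $\dim\Ext^2(A,X)=r(e-1)$. Also $\dim\Hom(A,X)=r$ and $\chi(a,v)=re$, so $\Ext^1(A,X)=0$. By semicontinuity all three dimensions are constant for $X'$ near $X$. The map $A\otimes\Hom(A,X')\ra X'$ then remains injective. Its image contains all the sections of $X'$ and has colength $1$. So no such $X'$ is generated.

Now apply the same construction to $A^\vee=DA=(K\otimes B^*,V^*)$, using a basis of the fibre at $p$. We obtain $Y\in G_L(Dv)$. The dual of $\Ext^2(A^\vee,Y)$ is the kernel of $\Hom(E,B)\otimes B_p^*\ra E_p^*$, which is zero by \eqref{eq:phi}. By \eqref{eq:ext2} it follows that $\Ext^2(Y,Y)=0$. Moreover
$$\chi(Da,Dv)=r(e+1)-n\le-r,$$
so $\dim\Ext^1(A^\vee,Y)\ge r=\dim\Hom(A^\vee,Y)$. The restriction map
$$\Ext^1(Y,Y)\lra\Ext^1\big((A^\vee)^{\oplus r},Y\big)$$
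is surjective, since $\Ext^2((\cO_p,0),Y)$ is an $\Ext^2$ of sheaves on $C$ and so vanishes. Hence there exists $\xi\in\Ext^1(Y,Y)$ inducing an injection $\Hom(A^\vee,Y)\ra\Ext^1(A^\vee,Y)$. Let $Y_t$ be a deformation of $Y$ over a smooth curve, with tangent vector $\xi$. No non-zero morphism $A^\vee\ra Y$ extends to first order, so $\Hom(A^\vee,Y_t)=0$ for general $t$.

We claim that the general $Y_t$ is generated and $\infty$-stable. If not, it has a generated subsystem $Z_t\ne Y_t$ with $\lambda(Z_t)=\lambda(Y_t)$. Since $Y_t\in G_L(Dv)$, we have $\mu(Z_t)<\mu(Y_t)$. As $\delta(Y_t)=1$, this gives $\delta(Z_t)\le0$. So the type of $Z_t$ is a multiple of $Da$, by extremality. After a finite base change, the $Z_t$ have a flat limit, which is a subsystem of $Y$ of the same type. Its sections generate a subsystem $A^\vee\otimes U$ of the same rank and degree, so the limit is $A^\vee\otimes U$. Since $A^\vee$ is rigid, $Z_t\cong A^\vee\otimes U$ for general $t$. This contradicts $\Hom(A^\vee,Y_t)=0$ and proves the claim.

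By Lemma \ref{lem:dual}(a), $DY_t$ is a generated element of $G_L(v)$.\qed

\begin{theorem}\label{thm:sharp}
Let $\varepsilon>0$.
\begin{itemize}
\item[(a)] On every curve $C$, some $G(\alpha;n,d,k)$ with $\sigma_C\le\frac dn<\sigma_C+\varepsilon$ has a point at which it is not smooth of dimension $\beta(n,d,k)$.
\item[(b)] If $C$ is a general tetragonal curve, or a very general curve of sufficiently large even genus, then some $G(\alpha;n,d,k)$ with $\sigma_C<\frac dn<\sigma_C+\varepsilon$ is reducible.
\end{itemize}
\end{theorem}

\pf (a) For $\Cliff(C)\ge2$, this is Proposition \ref{prop:sing}. In the other cases take the dual span of the hyperelliptic bundle, of $K\otimes T^{-1}$ where $T$ is the trigonal bundle, or of $\cO_C(1)$ on the plane quintic. These systems are $\infty$-stable by Lemma \ref{lem:dual}(a), and hence $\alpha$-stable for large $\alpha$. Their types are $(1,2,2)$, $(g-3,2g-5,g-2)$ and $(2,5,3)$. Each has slope $\sigma_C$, and their Brill-Noether numbers $2-g$, $4-g$ and $-3$ are negative.

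(b) A general curve of even genus $g\ge6$ has finitely many pencils of degree $\frac g2+1$, and more than one \cite[Chapter V]{ACGH}. Lemma \ref{lem:transport} applies to them for $g=6$, where $c=4$, and for very general curves of large even genus by Lemma \ref{lem:even}. In these cases $G(\alpha;a_j)$ is a finite set with more than one point, and we take $j$ large. For general tetragonal curves of genus $g\ge7$, use Proposition \ref{prop:tetra}, noting that $\mu(v)=\mu(a_j)+\frac1{rn}$ tends to $\sigma_C$ as $j\ra\infty$.\qed

\begin{thebibliography}{BGMMN2}

\bibitem[AK]{AK} V. Alexeev and A. Kuznetsov, Augmentations, reduced ideal point gluings and compact type degenerations of curves, arXiv:2509.12429.

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris, {\em Geometry of algebraic curves, Vol. I}, Springer, 1985.

\bibitem[Ba]{Ba} E. Ballico, A remark on linear series on general $k$-gonal curves, {\em Boll. Un. Mat. Ital. A} (7) {\bf 3} (1989), 195--197.

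\bibitem[BGMMN1]{BGMMN1} S. B. Bradlow, O. Garc\'{\i}a-Prada, V. Mercat, V. Mu\~noz and P. E. Newstead, On the geometry of moduli spaces of coherent systems on algebraic curves, {\em Internat. J. Math.} {\bf 18} (2007), 411--453.

\bibitem[BGMMN2]{BGMMN2} S. B. Bradlow, O. Garc\'{\i}a-Prada, V. Mercat, V. Mu\~noz and P. E. Newstead, Moduli spaces of coherent systems of small slope on algebraic curves, {\em Comm. Algebra} {\bf 37} (2009), 2649--2678; arXiv:0707.0983.

\bibitem[BGMN]{BGMN} S. B. Bradlow, O. Garc\'{\i}a-Prada, V. Mu\~noz and P. E. Newstead, Coherent systems and Brill-Noether theory, {\em Internat. J. Math.} {\bf 14} (2003), 683--733.

\bibitem[BGN]{BGN} L. Brambila-Paz, I. Grzegorczyk and P. E. Newstead, Geography of Brill-Noether loci for small slopes, {\em J. Algebraic Geom.} {\bf 6} (1997), 645--669.

\bibitem[DLP]{DLP} J.-M. Dr\'ezet and J. Le Potier, Fibr\'es stables et fibr\'es exceptionnels sur ${\mathbb P}_2$, {\em Ann. Sci. \'Ecole Norm. Sup.} (4) {\bf 18} (1985), 193--243.

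\bibitem[ER]{ER} J. Engel and M. Reineke, Smooth models of quiver moduli, {\em Math. Z.} {\bf 262} (2009), 817--848.

\bibitem[FL]{FL} S. Feyzbakhsh and C. Li, Higher rank Clifford indices of curves on a K3 surface, {\em Selecta Math.} {\bf 27} (2021); arXiv:1810.10825.

\bibitem[FN]{FN} S. Feyzbakhsh and A. Novik, Derived category of coherent systems on curves and stability conditions, arXiv:2511.01601.

\bibitem[FNO]{FNO} S. Feyzbakhsh, A. Novik and A. Ortega, Butler's conjecture for K3 curves, arXiv:2611.08333.

\bibitem[F]{F} W. Fulton, {\em Intersection theory}, 2nd edition, Springer, 1998.

\bibitem[He]{He} M. He, Espaces de modules de syst\`emes coh\'erents, {\em Internat. J. Math.} {\bf 9} (1998), 545--598.

\bibitem[KLS]{KLS} D. Kaledin, M. Lehn and Ch. Sorger, Singular symplectic moduli spaces, {\em Invent. Math.} {\bf 164} (2006), 591--614.

\bibitem[Ki]{Ki} A. D. King, Moduli of representations of finite-dimensional algebras, {\em Quart. J. Math. Oxford} (2) {\bf 45} (1994), 515--530.

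\bibitem[KN]{KN} A. D. King and P. E. Newstead, Moduli of Brill-Noether pairs on algebraic curves, {\em Internat. J. Math.} {\bf 6} (1995), 733--748.

\bibitem[LN1]{LN1} H. Lange and P. E. Newstead, Clifford indices for vector bundles on curves, in {\em Affine flag manifolds and principal bundles}, Birkh\"auser, 2010, 165--202; arXiv:0811.4680.

\bibitem[LN2]{LN2} H. Lange and P. E. Newstead, Higher rank BN-theory for curves of genus 6, arXiv:1703.09024.

\bibitem[LeP]{LeP} J. Le Potier, Syst\`emes coh\'erents et structures de niveau, {\em Ast\'erisque} {\bf 214} (1993).

\bibitem[M1]{M1} V. Mercat, Le probl\`eme de Brill-Noether pour des fibr\'es stables de petite pente, {\em J. Reine Angew. Math.} {\bf 506} (1999), 1--41.

\bibitem[M2]{M2} V. Mercat, Clifford's theorem and higher rank vector bundles, {\em Internat. J. Math.} {\bf 13} (2002), 785--796.

\bibitem[PP]{PP} G. Pareschi and B. P. Purnaprajna, Canonical ring of a curve is Koszul: a simple proof, {\em Illinois J. Math.} {\bf 41} (1997), 266--271.

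\bibitem[Re]{Re} R. Re, Multiplication of sections and Clifford bounds for stable vector bundles on curves, {\em Comm. Algebra} {\bf 26} (1998), 1931--1944.

\end{thebibliography}

\end{document}
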